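# The Li–Yau bound for the Stokes operator by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a two-step proof of Ilyin's sharp lower bound for sums of Stokes eigenvalues, in every dimension and on every open set of finite measure. At any fixed nonzero frequency, a unitary change of basis makes all but $n-1$ members of a divergence-free orthonormal family have vanishing Fourier transform. After this observation, only the Cauchy–Schwarz inequality and Plancherel's theorem are needed.

## 1. The theorem and its history

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be open with $|\Omega|<\infty$, and let $\omega_n$ be the volume of the unit ball. We write $\|\cdot\|$ for the $L^2$ norm. Fields may be complex-valued. This includes the real case, since a real orthonormal family is also orthonormal over $\mathbb C$.

**Theorem** (Ilyin [4, Theorems 2.1 and 2.2]). *If $u_1,\dots,u_m\in H^1_0(\Omega;\mathbb C^n)$ are orthonormal in $L^2$ and $\operatorname{div}u_k=0$, then*
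$$
\sum_{k=1}^m\|\nabla u_k\|^2\ \ge\ \frac n{n+2}\left(\frac{(2\pi)^n}{\omega_n(n-1)|\Omega|}\right)^{2/n}m^{1+2/n}.\tag{1}
$$
*In particular, the sum $\lambda_1+\dots+\lambda_m$ of the first $m$ eigenvalues of the Stokes operator on $\Omega$ obeys the same bound.*

The Stokes operator is defined by the form $\|\nabla u\|^2$ on the $H^1$-closure of the smooth divergence-free fields with compact support in $\Omega$. Its orthonormal eigenfields therefore satisfy the hypotheses, and $\lambda_k=\|\nabla u_k\|^2$. So only (1) needs proof.

**Previous results.** The scalar inequality is due to Li and Yau [12] and, in a dual form, to Berezin [1]; see also Laptev [10]. Ilyin first proved the Stokes bound for $n=2,3$ with $n$ in place of $n-1$ [3], and then proved (1) in [4]. The constant is sharp by the Weyl asymptotics of Babenko ($n=3$) and Métivier [14]. Lower-order terms of the kind introduced by Melas [13], which depend on more than $|\Omega|$, were added by Ilyin [5, 6], by Yıldırım Yolcu and Yolcu [15], and in 2026 by Ji and Yolcu [9]. Ilyin and Laptev [8] proved an analogue on $\mathbb S^2$.

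The simplest published proof of (1) that I know is the one in [4], repeated with small changes in [5] and cited in the survey [7]. Its central point is the pointwise estimate (4) below. That estimate is obtained from the theory of suborthonormal families [2], applied to each component, followed by a rotation of the fields and of the domain.

**What is new.** We obtain (4) from the rank–nullity theorem, which reduces it to the trivial bound for a single field. The resulting proof of (1) has no auxiliary lemmas and uses no suborthonormal families, Bessel inequality or rotations. Section 3 compares the proofs and credits the ingredients. Section 4, which is not needed for the theorem, shows that the same argument works under weaker hypotheses and improves a constant in [5].

## 2. The proof

Let $E$ be the complex span of $u_1,\dots,u_m$. Extended by zero, each $u\in E$ is a divergence-free field in $H^1(\mathbb R^n)\cap L^1(\mathbb R^n)$. Its Fourier transform
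$$
\hat u(\xi)=(2\pi)^{-n/2}\int_\Omega e^{-i\xi\cdot x}u(x)\,dx
$$
is therefore continuous and satisfies
$$
\xi\cdot\hat u(\xi)=0.\tag{2}
$$
By Cauchy–Schwarz,
$$
|\hat u(\xi)|^2\le(2\pi)^{-n}|\Omega|\,\|u\|^2.\tag{3}
$$
Put $F(\xi)=\sum_{k=1}^m|\hat u_k(\xi)|^2$.

**Step 1: count dimensions.** Fix $\xi\ne0$ and define $T:E\to\mathbb C^n$ by $Tu=\hat u(\xi)$. The sum $F(\xi)=\sum_k|Tu_k|^2=\operatorname{tr}T^*T$ has the same value for every orthonormal basis of $E$. Compute it in a basis that extends an orthonormal basis of $\ker T$. By (2), $T$ has rank at most $n-1$, so at most $n-1$ terms are nonzero. Bounding each of them by (3) gives
$$
F(\xi)\le M:=(n-1)(2\pi)^{-n}|\Omega|.\tag{4}
$$

**Step 2: integrate.** Define $R>0$ by $M\omega_nR^n=m$. By Plancherel's theorem and $0\le F\le M$,
$$
mR^2-\sum_{k=1}^m\|\nabla u_k\|^2
=\int_{\mathbb R^n}(R^2-|\xi|^2)F\,d\xi
\le M\int_{|\xi|<R}(R^2-|\xi|^2)\,d\xi
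=\frac{2}{n+2}\,mR^2.\tag{5}
$$
Hence $\sum_k\|\nabla u_k\|^2\ge\frac n{n+2}\,mR^2$. Since $R^2=(m/(M\omega_n))^{2/n}$, this is (1). $\qquad\blacksquare$

## 3. Comparison and credit

The table lists the steps of the proof in [4], with the numbering of the arXiv version, and what replaces them.

| Step in [4] | Here |
|---|---|
| Bessel's inequality and its extension to suborthonormal families (Lemmas 2.1, 2.2) | Cauchy–Schwarz for one field |
| The components of an orthonormal family are suborthonormal (Lemma 2.3) | Not needed |
| Estimate (4) for $\xi$ on a coordinate axis (Lemma 2.4) | Rank–nullity, at any $\xi\ne0$ |
| Rotations preserve divergence and orthonormality, and commute with the Fourier transform (Lemma 2.4) | Not needed |
| The extremal problem for $F$ (Lemma 2.5) | The single line (5) |

The basis in Step 1 depends on $\xi$, but it serves only to bound the number $F(\xi)$. It does not have to be chosen continuously or measurably.

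The simplification lies in Step 1. The earlier proof keeps the family $u_k$ fixed and changes coordinates in $\mathbb R^n$. Each of the remaining $n-1$ components then still carries a sum of $m$ terms, and the corresponding scalar families are no longer orthonormal. Changing the basis of $E$ instead leaves at most $n-1$ terms in total.

One could also imitate the argument on $\mathbb S^2$ in [8], which expands in divergence-free eigenfields of the whole space, bounds a Riesz mean, and takes a Legendre transform. In $\mathbb R^n$ this would mean choosing a frame of transverse plane waves and applying Bessel's inequality to each, which estimates the same trace as $\operatorname{tr}TT^*$. Step 1 needs no such test fields.

The individual ingredients are classical. The function $F$ comes from Li and Yau [12]. Line (5) is the Berezin–Laptev form [1, 10] of their comparison with a ball, taken at the optimal radius, and I claim no novelty for it. Adapting an orthonormal basis to the kernel of an evaluation map is familiar from Bergman kernels and from P. Li's dimension estimates for spaces of differential forms [11]. Here that device is applied at a frequency rather than at a point of $\Omega$, because it is at a frequency that incompressibility lowers the rank.

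I have not seen (1) proved in this way. The comparison above is with the arXiv texts of [4, 5, 7, 8]. I have not examined the full texts of [6, 9, 15], whose subject is the lower-order terms.

## 4. By-products

### 4.1. Weaker hypotheses and strict inequality

The proof used the domain only through (3), and incompressibility only through the rank of $T$.

**Proposition 1.** *Let $u_1,\dots,u_m\in (H^1\cap L^1)(\mathbb R^n;\mathbb C^N)$ be orthonormal in $L^2$, with complex span $E$. Suppose that, for some $v,r>0$,*

- *$\|u\|_{L^1}^2\le v\|u\|^2$ for all $u\in E$;*
- *$\dim\{\hat u(\xi):u\in E\}\le r$ for almost every $\xi$.*

*Then*
$$
\sum_{k=1}^m\|\nabla u_k\|^2>\frac n{n+2}\left(\frac{(2\pi)^n}{\omega_n\,r\,v}\right)^{2/n}m^{1+2/n}.
$$

*Proof.* The first hypothesis gives (3) with $v$ in place of $|\Omega|$. Step 1 then gives $F\le M:=rv(2\pi)^{-n}$ almost everywhere, and Step 2 is unchanged. Equality in (5) would force $F=M$ almost everywhere in the ball $|\xi|<R$ and $F=0$ almost everywhere outside it. This is impossible because $F$ is continuous. $\square$

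Thus (1) is always strict. Proposition 1 also applies to fields in $H^1_0(\Omega;\mathbb C^N)$ whose zero extensions solve any constant-coefficient system $P(-i\nabla)u=0$, whether or not it is rotation invariant. One takes $v=|\Omega|$ and lets $r$ be the generic dimension of $\ker P(\xi)$.

### 4.2. A better gradient bound

Return to the setting of the Theorem, and suppose that $I=\int_\Omega|x|^2dx<\infty$. The two-term Stokes bounds in [5] rest on the estimate
$$
|\nabla F|\le2\sqrt{n(n-1)}\,(2\pi)^{-n}\sqrt{|\Omega|I}
$$
of [5, Lemma 2.5]. Counting dimensions replaces $\sqrt{n(n-1)}$ by $n-1$.

**Proposition 2.** *We have $|\nabla F|\le2(n-1)(2\pi)^{-n}\sqrt{|\Omega|I}$ on $\mathbb R^n$.*

*Proof.* Since $I<\infty$, the Fourier transforms of the fields in $E$ are $C^1$. Fix $\xi\ne0$ and let $w_1,\dots,w_m$ be the basis chosen for it in Step 1. By invariance of the trace, $F=\sum_k|\hat w_k|^2$ on all of $\mathbb R^n$. So for any unit vector $e$,
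$$
|\partial_eF(\xi)|\le2\sum_k|\hat w_k(\xi)|\,|\partial_e\hat w_k(\xi)|.
$$
At most $n-1$ terms are nonzero. In each, Cauchy–Schwarz gives $|\hat w_k|^2\le(2\pi)^{-n}|\Omega|$ and $|\partial_e\hat w_k|^2\le(2\pi)^{-n}I$. The case $\xi=0$ follows by continuity. $\square$

### 4.3. The first eigenvalue

Separately from (1), Ilyin [4] notes that $\lambda_1>\mu_1$, where $\mu_1$ is the first Dirichlet eigenvalue of the Laplacian. This can also be read off from (2).

The variational principle gives $\lambda_1\ge\mu_1$. Suppose equality holds, and let $u\neq0$ be a real first Stokes eigenfield. Each coordinate of $u$ is then zero or a first Dirichlet eigenfunction. As is classical, such a function does not change sign on any connected component $\Omega'$ of $\Omega$.

The restriction $w=u|_{\Omega'}$ lies in $H_0^1(\Omega')$ and is divergence-free. By (2), $e\cdot\hat w(te)=0$ for every $e\in\mathbb R^n$ and $t>0$. Letting $t\to0$ gives $\int_{\Omega'}u\,dx=0$. Hence $u=0$ on every component, a contradiction.
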